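# Classification of Meromorphic Solutions for the Nonintegrable Hénon–Heiles System with the Help of the Painlevé Test

Claude

*Autonomous unpublished manuscript*

**Abstract.** The subequation method constructs elliptic solutions from Laurent series. When the series contain free coefficients, the method has no stopping rule and no guarantee of completeness. We supply both for the generalized Hénon–Heiles system in all nonintegrable cases. Every meromorphic solution is elliptic or degenerate elliptic. For $C\ne-4/3,\,-16/5$ we list all such solutions. The list contains a new eighth-order solution at $C=-13/3$. For $C=-4/3$ and $C=-16/5$ we bound the order by an absolute constant, and we show that the known three-parameter local solutions are in general not meromorphic in the plane.

## 1 INTRODUCTION

Exact solutions of a nonintegrable system can be recovered from its Laurent series. The method of R. Conte and M. Musette [1], realized in computer algebra by S.Yu. Vernov [2], fixes an integer $m$ and seeks a first order equation of degree $m$ which shares a Laurent series with the system. It does not say at which $m$ to stop, or whether some meromorphic solutions escape the search. A. Eremenko's theorem [3] (see also [4]) answers both questions for equations with one term of top degree and finitely many Laurent series.

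The main example of [2] is the generalized Hénon–Heiles system. It has extra positive integer resonances for infinitely many values of its parameter $C$, and then Eremenko's theorem need not apply. For $C=-4/3$ and $C=-16/5$ there are three-parameter Laurent-series solutions [5, 6], and it was suggested in [2, 6] that they might be global elliptic solutions. Two-parameter elliptic solutions of order four were found in [6]. The furthest result known to us is due to M.V. Demina and N.A. Kudryashov [7], who classified the elliptic solutions up to order six.

In this paper we remove both the restriction on the order and the assumption of ellipticity. Theorem 1 lists all meromorphic solutions in all nonintegrable cases with $C\ne-4/3,\,-16/5$. Theorem 2 treats these two values. It gives a stopping rule for the algorithm of [2] and refutes the suggestion above.

## 2 THE PAINLEVÉ ANALYSIS

A function belongs to *the class $W$* if it is elliptic, rational in $e^{ct}$, or rational in $t$. Let $\Lambda$ be its full group of periods. We count zeros and poles *per period*, that is, on $\mathbb C/\Lambda$. If the function is not elliptic, this surface is a sphere without one or two points, which we call *the ends*. The *order* of the function is its degree on the compactified surface.

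By $\wp$ we denote the Weierstrass function of $\Lambda$, possibly degenerate. An even function of the class $W$ is rational in $\wp$. A function which is finite at the ends and has only double poles with zero residues is a constant plus a linear combination of translates of $\wp$.

We use the standard notation $T(r,f)$, $m(r,f)$, $N(r,f)$, $\overline N(r,f)$ of Nevanlinna theory. The letter $S$ stands for any quantity which is $o(T(r,f))$ as $r\to\infty$ outside a set of finite measure. We need the following classical results.

1. *The Briot–Bouquet theorem* (see [2, 4]). A meromorphic solution of a polynomial autonomous first order equation belongs to $W$. Its order is the degree $m$ in $f'$ of its irreducible equation.

2. *The first main theorem and the lemma on the logarithmic derivative* [8]. For nonconstant $f$ we have $T(r,1/f)=T(r,f)+O(1)$ and $m(r,f^{(j)}/f)=S$.

3. *The Clunie lemma* [8]. If $f^3$ equals a differential polynomial in $f$ of degree at most two with constant coefficients, then $m(r,f)=S$.

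The next lemma is Eremenko's argument [3], applied to a part of the poles only.

**Lemma 1.** *Let $\mathcal P$ be a set of poles of $f$ at which only finitely many Laurent series occur. If $T(r,f)=O(N(r,\mathcal P))+S$, then $f\in W$.*

*Proof.* If $f$ is transcendental, then $\mathcal P$ is infinite. Two poles with the same series differ by a period, so $f$ is periodic. If $f$ is not elliptic, then $f=g(e^{ct})$ and $\mathcal P$ is finite modulo periods. Hence $T(r,f)=O(r)$ along a sequence. If $g$ had an essential singularity at $0$ or $\infty$, Picard's theorem would give a value taken infinitely often in a period strip, and then $T(r,f)/r\to\infty$. So $g$ is rational. ∎

## 3 THE SOLUTIONS AND THEIR CLASSIFICATION

### 3.1 The Laurent-Series Solutions

We consider the Hamiltonian
$$
H=\tfrac12\left(x'^2+y'^2+\lambda_1x^2+\lambda_2y^2\right)+x^2y-\tfrac C3y^3+\frac{\mu}{2x^2}\tag{1}
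$$
with complex parameters; the prime denotes $d/dt$. The integrable cases are $C=-6$; $C=-1$ with $\lambda_1=\lambda_2$; and $C=-16$ with $\lambda_2=16\lambda_1$. We call all other cases *nonintegrable*. Put
$$
V=-\lambda_1-2y,\quad U=2x^2,\quad \gamma=C/2,\quad \alpha=C\lambda_1+\lambda_2,\quad \beta=\gamma\lambda_1^2+\lambda_1\lambda_2,
$$
$$
A(V)=\tfrac\gamma3(V+\lambda_1)^3+\tfrac{\lambda_2}2(V+\lambda_1)^2-4H .
$$
At energy $H$ the equations of motion become
$$
V''=U-\gamma V^2-\alpha V-\beta,\qquad U''=4VU-V'^2-2A(V).\tag{2}
$$
Elimination of $U$ gives the fourth-order equation for $y$ studied in [2, 6, 7]. The integrable cases are now $\gamma=-3$, and $\gamma=-1/2$ or $-8$ with $\alpha=0$.

System (2) implies
$$
U'''=4VU'+2V'U. \tag{3}
$$
Conversely, (3) and the first equation of (2) give the second one for a suitable $H$. The constant $M=-16\mu$ is the value of the first integral
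$$
M=U'^2+2UV'^2-4VU^2+4UA(V)=U'^2-2UU''+4VU^2 .\tag{4}
$$

From now on a *solution* is a solution of (2) with $V$ nonconstant and meromorphic in $\mathbb C$. The function $x$ itself need not be single-valued. The symbol $S$ refers to $V$.

Let $U\not\equiv0$. Comparing orders in (2) and (3) shows that all poles of $V$ are double. At a pole, placed at $t=0$, write
$$
V=vt^{-2}+\sum_{i\ge-1}v_it^i,\qquad U=\sum_{j\ge\rho}u_jt^j,\quad u_\rho\ne0 .
$$
Equation (3) reads
$$
(j-1)(j^2-2j-4v)\,u_j=\sum_{i\ge-1}(4j-8-2i)\,v_i\,u_{j-2-i}.\tag{5}
$$
There are two types of poles, with the resonances given in [2, 7].

**Type 1.** Here $v=6$, $\rho=-4$ and $\gamma\neq-1$. The resonances are $-1$, $10$ and $s+4$, where $s^2+3s+8+12\gamma=0$. We call $\gamma$ *resonant* if this quadratic has an integer root $s\ge-3$. The coefficient $v_8$ enters (4) linearly, with the factor $-6336(1+\gamma)(31+6\gamma)$. So for nonresonant $\gamma$ the series is determined by $H$ and $M$, and is therefore even.

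**Type 2.** Here $v=\nu:=-6/\gamma$ and $\rho\ge-3$. Put $\ell=\sqrt{1+4\nu}$, $\operatorname{Re}\ell\ge0$. Then $\rho\in\{1,1\pm\ell\}$, and the resonances are $-1$, $5$, $5\pm\ell$. From (2) we get $u_{-3}=-10v_{-1}$. If $v_{-1}=0$, then $u_{-2}=\alpha\nu-12v_0$ and $u_{-1}=-12v_1$. If $\rho\ge1$, then
$$
v_{-1}=v_1=0,\qquad u_1=-6v_3,\qquad M=\ell^2u_1^2 .\tag{6}
$$

**Lemma 2.** *In a nonintegrable case with $\gamma\ne-8/5$, the function $U$ vanishes at every pole of type 2. Either $\rho=1$, $u_2=u_4=0$ and $\gamma\ne-8$, or $\rho=1+\ell\ge3$ and $M=0$.*

*Proof.* Since $\ell\ne1$, the inequality $\rho\le0$ requires $\ell=2,3,4$, that is, $\gamma=-8,-3,-8/5$. Let $\gamma=-8$ and $\rho=\pm1$. Then $v_{-1}=u_{-2}=0$, and (5) with $j=\rho+2$ gives $v_0=0$. Hence $\alpha=0$, which is an integrable case. The remaining claims follow from (6) and from (5) with $j=2,4$. ∎

**Lemma 3.** *Let $C\ne0$, and let $P$ be a polynomial in $V,V',U,U'$. Then $T(r,V)=2\overline N(r,V)+S$. If $P\not\equiv0$ on the solution, then*
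$$
N(r,1/P)\le N(r,P)+S .
$$
*In particular, if $P$ vanishes at all poles of $V$, then $P\equiv0$. If $V\in W$, then $V$ and $P$ are finite at the ends.*

*Proof.* After elimination of $U$ from (2), the only cubic term is $\frac{10}3\gamma V^3$. The Clunie lemma gives $m(r,V)=S$, and hence $m(r,P)=S$. Now apply the first main theorem. A pole of $V$ at an end would make $m(r,V)$ comparable with $T(r,V)$. ∎

### 3.2 The Complete List for $C\ne-4/3,\ -16/5$

**Theorem 1.** *In a nonintegrable case with $C\ne-4/3,\,-16/5$, the solutions are, up to a shift of $t$, exactly the following. Here $k\ne0$ is a parameter, and the values of $H$ and $\mu$ are read off from (2) and (4).*

**(a)** $U=0$ *and* $V'^2+2A(V)=0$.

**(b)** $V=6\wp(t;g_2,g_3)+h$, *where*
$$
\alpha+(2+4\gamma)h=0,\qquad 3(2+3\gamma)g_2+5\gamma h^2+3\alpha h+\beta=0 .
$$

**(c)** $C\ne-2$, $\ \alpha=(2\gamma+1)(\gamma+8)k$, $\ \beta=(\gamma^3+17\gamma^2+35\gamma+34)k^2$, *and*
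$$
X'^2=4X^3-(2+\gamma)kX^2-\gamma k^2X+\tfrac14\gamma k^3,
$$
$$
V=6X-(5+\gamma)k+\frac{3k^2}X-\frac{3k^3}{2X^2},\qquad U=36(1+\gamma)X(X+k).
$$

**(d)** $C=-13/3$, $\ \alpha=110k/3$, $\ \beta=-21259k^2/6$, *and*
$$
Y'^2=k\,(13Y^4+26Y^3-7Y^2+6Y-9),
$$
$$
V=k\Big(36Y^2+36Y-7+\frac{18}Y-\frac{54}{Y^2}\Big),\qquad
U=378k^2\Big(\frac{14}Y-\frac7{Y^2}+\frac6{Y^3}-\frac9{Y^4}\Big).
$$

The solutions (a)–(c) have order at most six. Their elliptic members with $C\neq0$ fall within the scope of [7], and we do not claim them as new. Solution (d) is elliptic of order eight. It requires $\lambda_2^2=\alpha^2-4\gamma\beta=-29363k^2$, so the ratio $\lambda_1/\lambda_2$ is not real.

*Proof.* The case $U\equiv0$ is (a). Let $U\not\equiv0$. In Steps 1–4 we assume $C\ne0$.

**Step 1. Two auxiliary functions.** By Lemmas 2 and 3, $V$ has a pole of type 1. For arbitrary constants $h$ and $g$ put
$$
V=6p+h,\qquad F=p''-6p^2+g/2,\qquad \kappa=\alpha+(2\gamma-4)h .
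$$
Then $U/6=F+6(1+\gamma)p^2+(\alpha+2\gamma h)p+\text{const}$, and (3) becomes
$$
\begin{aligned}
&F'''+\big(12(\gamma-1)p+\kappa\big)F'+12(2+3\gamma)p'F\\
&\qquad=24\big(\alpha+(2+4\gamma)h\big)pp'+2\big(3(2+3\gamma)g+5\gamma h^2+3\alpha h+\beta\big)p' .
\end{aligned}\tag{7}
$$
At a pole of type 1 we have $F=O(t^{-3})$. The left side of (7) sends $t^s$ to $I(s)t^{s-3}+\dots$, where
$$
I(s)=(s-6)(s^2+3s+8+12\gamma).
$$
If $\gamma=-1/2$, then $I(-3)\ne0$ and $I(-2)=0$. The coefficients of $t^{-6}$ and $t^{-5}$ in (7) then give $\alpha=0$, an integrable case. So $\gamma\ne-1/2,\,-2/3$, and we can choose $h$ and $g$ so that the right side of (7) vanishes.

If $F\equiv0$, we obtain (b). Conversely, (7) shows that (b) is a solution.

Let $F\not\equiv0$. Its order $s$ at a pole of type 1 is a root of $I$. The values $s=-3,-2,-1,0,1,4$ require $\gamma\in\{-2/3,-1/2,-1,-3\}$, and these are excluded. The value $s=2$ is impossible, because $2p'F=(p'^2-4p^3+gp)'$ has no residue. Thus $s\ge6$, except that $s=3$ may occur for $\gamma=-13/6$ and $s=5$ for $\gamma=-4$. In particular, $V$ has no terms $t^{-1}$, $t$, $t^3$ at a pole of type 1.

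So $F$ vanishes at the poles of type 1, and $U$ vanishes at the poles of type 2. Each has poles of order at most four at the poles of the other type. Let $N_1$ and $N_2$ be the counting functions of the two types, without multiplicities. Let $s_*$ and $\rho_*$ be the least values of $s$ and $\rho$ that occur. Lemma 3 shows that poles of type 2 exist and that
$$
s_*N_1\le4N_2+S,\qquad \rho_*N_2\le4N_1+S .\tag{8}
$$

Suppose that $\rho>1$ at some pole of type 2. Then $M=0$ and $\ell\ge2$ is an integer, so $\rho_*\ge3$ by (6). For $\gamma=-13/6$ and $\gamma=-4$ we have $\ell^2=157/13$ and $\ell^2=7$. Hence $s_*\ge6$. Since $3\cdot6>16$, (8) gives $N_1+N_2=S$, contrary to Lemma 3.

Thus $\rho=1$ at all poles of type 2, and $\gamma\ne-8$. By (8), $T(r,V)=O(N_i)+S$ for both $i=1$ and $i=2$.

**Step 2. The number of poles.** Let $\gamma$ be nonresonant. By Lemma 1, $V\in W$. It has one pole of type 1 per period, say $t=0$, and it is even. Then $U$ is a quadratic polynomial in $\wp$. The poles of type 2 are simple zeros of $U$, so they form one or two pairs $\pm a$ with $\wp'(a)\ne0$.

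Two pairs would exhaust the zeros of $U$. Then $u_2=0$ would give $U''=(20\wp+\text{const})U$. Hence $24u_4=U''''(a)=40\wp'(a)u_1\ne0$, contrary to Lemma 2. So there is one pair.

Let $\gamma$ be resonant, so that $12\gamma=-(s^2+3s+8)$ with an integer $s\ge2$, $s\ne4,8$. Then
$$
\ell^2=1+\frac{288}{s^2+3s+8}.
$$
This equals $17$, $157/13$, $7$, $175/31$, $61/13$ for $s=2,3,5,6,7$, and lies strictly between $1$ and $4$ for $s>8$. So $\ell$ is not an integer. By (6), a series of type 2 is determined by $u_1=\pm\sqrt M/\ell$, and the two series are exchanged by $t\to-t$. By Lemma 1, $V\in W$, with at most two poles of type 2 per period.

We now use a residue sum, as in [9]. Since $V$ has no residues, it takes the same value at the ends, so the residues of $V^3$ add up to zero. They equal $0$ at type 1 and $-\nu^2u_1/2$ at type 2. Hence there are exactly two poles $a$, $a'$ of type 2, with opposite $u_1$, and $V(a+a'-t)=V(t)$.

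The function $F$ has at most eight poles per period, and so at most eight zeros. There are two possibilities:

- There is one pole of type 1. Then it is a centre of symmetry, as in the nonresonant case.
- $\gamma=-13/6$, and there are two poles of type 1, both with $s=3$.

In the next steps we use the following rule. If $X'^2=\sum_ic_iX^i$, then
$$
(X^j)''=j\sum_i\left(j-1+\tfrac i2\right)c_iX^{i+j-2}.\tag{9}
$$

**Step 3. One pole of type 1.** The poles are $0$ and $\pm a$. Put $X=\wp(t)-\wp(a)$, so that $X'^2=4X^3+c_2X^2+c_1X+c_0$ with $c_0\ne0$. The principal parts give
$$
V=6X+c+\nu\Big(\frac{c_1}{2X}+\frac{c_0}{X^2}\Big),\qquad U=36(1+\gamma)X(X+k),\quad k\ne0 .
$$
By (9), equation (3) is equivalent to
$$
kc_1+4c_0=0,\qquad c=c_2-3k,\qquad (1-\nu)c_1=kc_2-4k^2 .
$$
Put $\alpha_1=\alpha+2\gamma c$. The first equation of (2) is then equivalent to
$$
c_2+\alpha_1=6(1+\gamma)k,\qquad \alpha_1c_0=\tfrac34c_1^2-4c_0c_2,\qquad \gamma c^2+\alpha c+\beta=(33-\nu)c_1 .
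$$
Eliminating $\alpha_1$ and $c_0$ gives $c_1+kc_2=-2(1+\gamma)k^2$, and then $(2-\nu)c_1=-(6+2\gamma)k^2$. Since $\gamma\ne-3$, we get $c_1=-\gamma k^2$. The remaining constants follow, and we obtain (c). The same equations show that (c) is a solution; by continuity this holds for $\gamma=0$ too.

**Step 4. Two poles of type 1.** Place a centre of symmetry at $t=0$. Since $s=3$ and $u_1\ne0$, the function $V$ is not even about any pole. So the poles are $\pm z$ (type 1) and $\pm a$ (type 2). Choose
$$
Y=\text{const}\cdot\frac{\wp(t)-\wp(z)}{\wp(t)-\wp(a)},\qquad Y'^2=Y^4+c_3Y^3+c_2Y^2+c_1Y+c_0,\quad c_0\ne0 .
$$
The principal parts give
$$
p=\tfrac6{13}\big(Y^2+\tfrac12c_3Y\big)+c+\frac{c_1}{2Y}+\frac{c_0}{Y^2}.
$$
The function $F$ has a zero of order exactly three at $Y=0$. By (9) it is therefore a multiple of $Y^3(Y+c_3)$, with $c_3\ne0$. Put $\sigma=c_2/2-6c$. The vanishing of the coefficients of $Y^2$, $Y$, $Y^{-1}$ in $F$ means
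$$
3c_2+2\sigma=-\tfrac3{52}c_3^2,\qquad c_3\sigma=3c_1,\qquad c_1\sigma=-\tfrac3{13}c_0c_3 .
$$
Divide (7) by $Y'$. The coefficients of $Y$ and $Y^3$ give
$$
4c_0+3c_1c_3=0,\qquad 4(38c-\kappa)=64c_2+\tfrac{42}{13}c_3^2 .
$$
Hence $\sigma\ne0$ and $\sigma=9c_3^2/52$. With $c_3=26\varepsilon$ we find
$$
c_2=-91\varepsilon^2,\quad c_1=1014\varepsilon^3,\quad c_0=-19773\varepsilon^4,\quad c=-\tfrac{325}{12}\varepsilon^2,\quad \kappa=-\tfrac{715}6\varepsilon^2 .
$$
Replace $Y$ by $13\varepsilon Y$ and put $k=13\varepsilon^2$. Then $h=-\kappa/(6+2\gamma)=11k/2$ and $\alpha=110k/3$, while $\beta$ is fixed by $U(a)=0$. This is (d). It is verified by substitution in the Appendix.

**Step 5. The case $C=0$.** Here Lemma 3 is not available. By (4),
$$
4V=2\frac{U''}U-\Big(\frac{U'}U\Big)^2+\frac M{U^2}.\tag{10}
$$
Where $|U|\ge1$, this bounds $V$ by logarithmic derivatives. Together with $U=V(V''/V+\alpha)+\beta$, it gives $m(r,U)=S$. By (10) again, $T(r,V)=O(T(r,U))+S=O(\overline N(r,V))+S$.

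All poles are of type 1 and nonresonant. By Lemma 1, $V\in W$; it is even and has one pole per period. The function $U$ is finite at the ends, so it is a quadratic polynomial in $\wp$. If $V$ is also finite at the ends, then $V=6\wp+h$, and (7) gives (b).

Otherwise $\wp$ is degenerate. Let $X=\wp+\text{const}$ vanish at the ends, so that $X'^2=4X^3+c_2X^2$. By (10), $U=36X(X+k)$ and $V=6X+\dots+a_nX^{-n}$ with $a_n\ne0$. Here $n=2$ if $k\ne0$, and $n=4$ if $k=0$. The coefficients of $X^{-n}$ and $X$ in the first equation of (2) give $\alpha=-n^2c_2$ and $c_2+\alpha=6k$.

If $k=0$, then $c_2=\alpha=0$, and the term $56a_4X^{-3}$ of $V''$ cannot cancel. So $k\ne0$ and $c_2=-2k$, and $X$, $U$ are those of (c). By (3), $U$ determines $V$ up to a multiple of $U^{-2}$. Regularity at $X=-k$ removes this freedom, and we obtain (c). ∎

### 3.3 The Cases $C=-4/3$ and $C=-16/5$

**Theorem 2.** *Let $C=-4/3$ or $C=-16/5$, and fix arbitrary $\lambda_1,\lambda_2,H,\mu$. Every solution belongs to $W$. The orders of the solutions with $U\not\equiv0$, taken up to shifts of $t$, add up to at most $198$. The only exception is $C=-4/3$, $\lambda_1=\lambda_2=H=\mu=0$, where the family $V=6\wp(t;g_2,0)$, with arbitrary $g_2$, must be left out of the sum.*

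The proof has three parts. First we find a polynomial which vanishes on all solutions. Then we show that its zero set has no invariant component carrying other solutions. Finally we apply the Bézout theorem.

We need the compatibility conditions found in [6] and stated in [7, eqs. (3.4), (3.5)]. In each case below, $Q$ is a monic even quartic polynomial which reduces to $b^4$ when $\lambda_1=\lambda_2=0$.

- **$C=-4/3$.** Type 1 has the resonances $1,4,10$. The series is determined by $H$, $M$, $b=v_{-1}$ and $q=v_2$, where $Q(b)=0$. Type 2 has $\ell=\sqrt{37}$. The series is determined by $H$ and $a=v_3$, where $36\ell^2a^2=M$.
- **$C=-16/5$.** Type 1 is nonresonant. Type 2 has the resonances $1,5,9$. The series is determined by $H$, $b=v_{-1}$, $a=v_3$ and $c=v_7$, where either $Q(b)=0$ or $b=a=0$.

Give $V,V',U,U'$ the weights $2,3,4,5$, and give $v_i$ the weight $i+2$. Let $\mathcal L\subset\mathbb C^4$ be the hypersurface (4). Its equation has the form $U'^2=$ a squarefree polynomial in $V,V',U$. So $\mathcal L$ is irreducible and normal. Let $D$ be the derivation defined by (2). It raises weights by at most one.

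The next lemma is a dimension count of the kind used for auxiliary functions in transcendence theory.

**Lemma 4.** *There is a polynomial $P$ of weight at most $34$, nonzero on $\mathcal L$, which vanishes on every solution with $U\not\equiv0$ and the given $H$, $M$.*

*Proof.* Take the monomials of even weight at most $34$ and of degree at most one in $U'$. They are linearly independent on $\mathcal L$. For $n=0,\dots,17$, the numbers of nonnegative integer solutions of $i+2j+3l=n$ are
$$
1,1,2,3,4,5,7,8,10,12,14,16,19,21,24,27,30,33 .
$$
The monomials without $U'$ correspond to $n\le17$, and those with $U'$ to $n\le13$. So there are $237+123=360$ of them. Let $P$ be their linear combination. By Lemma 3, it suffices to achieve $P=O(t)$ at every pole.

The recursion for the Laurent series shows that $v_i$ is a polynomial in the free coefficients. Its monomials have weight at most $i+2$, and their weights have the parity of $i$. Therefore the coefficient of $t^{j-34}$ in $P$ contains only monomials of weight $n\le j$ with $n\equiv j\pmod 2$. Over $j=0,\dots,34$, a monomial of weight $n$ gives at most $\lfloor(34-n)/2\rfloor+1$ linear conditions on $P$. The sum of these numbers over $n=0,\dots,34$ is $324$.

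Let $C=-4/3$. For type 1, reduction modulo $Q$ leaves the monomials $b^iq^l$ with $i\le3$, one of each weight. For type 2 only $1$ and $a$ remain. This gives $324+18+15=357$ conditions.

Let $C=-16/5$. On a series of type 2, equation (4) reads $M=576a^2+\dots$. The omitted terms have even weight at most $10$ and degree at most one in $a$. We count three families.

- If $Q(b)=0$, reduction leaves the monomials $b^ia^jc^l$ with $i\le3$, $j\le1$. There is one of each weight except $4,13,22,31$. They give $324-36=288$ conditions.
- If $b=a=0$, the powers of $c$ give $18+13+9+4=44$ conditions.
- Type 1 gives $18$ conditions.

The total is $350$. In both cases there are fewer than $360$ conditions. ∎

**Lemma 5.** *Let $\Sigma\subset\mathcal L$ be an irreducible algebraic surface invariant under (2). If a solution with $U\not\equiv0$ lies on $\Sigma$, then $C=-4/3$, $\lambda_1=\lambda_2=H=\mu=0$ and $V=6\wp(t;g_2,0)$.*

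*Proof.* **Step 1. The cone at infinity.** This step is a residue computation in the spirit of the Camacho–Sad index theorem [10].

Let $\Sigma_\infty$ be the zero set of the highest-weight parts of the polynomials vanishing on $\Sigma$. It is the cone over the section at infinity of the weighted closure of $\Sigma$, so it has pure dimension two. It contains all limits of rescaled points of $\Sigma$ tending to infinity. It is invariant under the *homogeneous system*, that is, (2) with $\lambda_1=\lambda_2=H=0$, and it lies in the level $M=0$ of that system.

Let $K$ be a component of $\Sigma_\infty$, and let $\Gamma$ be the smooth projective model of the curve $K/\mathbb C^*$. Note that $V\not\equiv0$ on $K$. The form $\eta=d\log V$, taken along trajectories, is invariant under scaling, so it is a rational form on $\Gamma$. Explicitly, $\eta=(V'/V)\,d\varphi/\varphi'$ for any nonconstant rational function $\varphi$ of weight zero. We compute its residues.

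Away from the origin, the flow is tangent to the scaling orbits only along the two orbits $V=6/t^2$ and $V=\nu/t^2$. At any other point the trajectory is a slice transversal to scaling, and $\Gamma$ is locally the quotient of this slice by the stabilizer. The residue of $\eta$ is then $j/n$, where $j\ge0$ is the order of the zero of $V(t)$ and $n$ is the order of the stabilizer.

If $V=0$, then $U'^2+2UV'^2=0$. So $V'$ or $U$ is nonzero, and $n\le4$. The form $V$ has positive weight, so it vanishes somewhere on $\Gamma$. Hence these residues add up to a rational number which is at least $1/4$.

Now take a point of $\Gamma$ over one of the two special orbits. Put $\xi=V'/V$ and $\tau=-\frac12\log V$. Let $f$ be the deviation of $(V/\xi^2,U/\xi^4,U'/\xi^5)$ from its value on the orbit. The homogeneous system gives a holomorphic system
$$
df/d\tau=Jf+O(|f|^2).
$$
The eigenvalues of $J$ are the resonances other than $-1$, and none of them is zero. Apart from positive integers, there is exactly one pair of them, lying over one of the two orbits:
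$$
5\pm\sqrt{37}\quad(C=-4/3),\qquad \tfrac12\big(5\pm\sqrt{269/5}\big)\quad(C=-16/5).
$$

Write the branch as $f=\sum_{j\ge n}f_j\sigma^j$ with $f_n\neq0$, where $\sigma$ is a local parameter on $\Gamma$. Since $J$ is invertible, $d\sigma/d\tau$ has a simple zero. So we may choose $\sigma$ with $d\sigma/d\tau=r\sigma$, and the residue of $\eta=-2\,d\tau$ is $-2/r$.

The number $nr$ is an eigenvalue, and $(jr-J)f_j$ is a polynomial in the earlier coefficients. By induction, $f_j\ne0$ implies that $jr$ is a sum of eigenvalues which are positive rational multiples of $r$. Also, the indices $j$ with $f_j\ne0$ have no common divisor. There are two possibilities.

- *The eigenvalue $nr$ is irrational.* No other eigenvalue is a rational multiple of it. So $n=1$, the number $r$ is this eigenvalue, and the branch is unique.
- *The eigenvalue $nr$ is an integer.* Then $f$ is a power series in $e^\tau$. Since $dt=-2\,d\tau/\xi$, the function $V$ is a Laurent series in $t$, different from $v/t^2$. In the homogeneous system $Q=b^4$ and $M=0$, so $b=0$ and $a=0$. Up to scaling, only one series remains. For $C=-4/3$ it has $q\ne0$, and $r=4$. For $C=-16/5$ it has $c\ne0$, and $r=9$.

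By the residue theorem, the sum of $2/r$ over these branches is rational and at least $1/4$. So the two irrational branches occur together or not at all. Together they contribute $-5/3$ for $C=-4/3$ and $-25/18$ for $C=-16/5$, which would make the sum negative. So they do not occur.

For $C=-16/5$ the sum is then at most $2/9<1/4$, a contradiction. Hence $C=-4/3$, and $K$ contains the branch with $r=4$, which is $V=6\wp(t;g_2,0)$. Therefore on $\Sigma_\infty$
$$
U'=\tfrac23VV',\qquad V'^2=2UV .\tag{11}
$$

**Step 2. The parameters.** By (11), $V=U=0$ only at the origin of $\Sigma_\infty$. So the projection of $\Sigma$ to the $(V,U)$-plane is proper, and hence finite and surjective. Write (4) as
$$
U'^2+2UV'^2=E(V,U),\qquad E=M+4U\big(VU-A(V)\big).
$$
The curve $E=0$ has a branch $U\sim-\frac29V^2$ as $V\to\infty$. Let $\Delta$ be the irreducible component containing this branch. Choose an irreducible curve in $\Sigma$ which projects onto $\Delta$.

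Over far points of the branch, (11) gives $V'\ne0$ and $U'/V'\sim\frac23V$. On the chosen curve, $(U'/V')^2=-2U$. If $-2U$ were not a square in $\mathbb C(\Delta)$, both signs of $U'/V'$ would occur over all but finitely many points of $\Delta$. Only one sign occurs over the far points, so $U$ is a square in $\mathbb C(\Delta)$.

Let $M\ne0$. Since $\deg A=3$, the polynomial $A^2-MV$ is not a square, so $E$ is irreducible. Then $\Delta$ also contains the branch $U\sim M/(4A)$. On it, $1/V$ is a local parameter and $U$ has a zero of order three. This is impossible for a square. Hence $M=0$, and $A(V)/V$ is a square in $\mathbb C(V)$. Thus, for some constant $e$,
$$
A=-\tfrac29V\tilde V^2,\qquad \tilde V=V-e .
$$

**Step 3. A Riccati equation.** Put
$$
R=U+\tfrac29\tilde V^2,\quad \Phi=U'-\tfrac23\tilde VV',\quad \Psi=U'+\tfrac23\tilde VV',\quad G=4UV-2V'^2 .
$$
The equation of $\mathcal L$ is now $\Phi\Psi=RG$. System (2) gives
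$$
\Phi'=\tfrac56G+\tfrac23eR,\qquad R'=\tfrac16(\Phi+5\Psi).
$$
Consider our solution. Since $M=0$, all its poles are of type 1. At them $R\sim20t^{-4}$ and $\Phi=O(t^{-4})$. So $w=\Phi/R$ is meromorphic and is finite at the poles of $V$. It satisfies
$$
w'=\tfrac23e-\tfrac16w^2,\qquad w\Psi=G .
$$

Suppose that $w$ has a pole. There the solution passes through the surface $\Pi=\{R=\Psi=0\}\subset\mathcal L$. A point of $\Pi$ is singular on $\mathcal L$ only if $\Phi=G=0$, and such points are equilibria of (2). So $\Sigma$ and $\Pi$ meet at a smooth point of the threefold $\mathcal L$, and hence along a curve.

This curve is unbounded. It gives a nonzero point satisfying (11) with $U=-\frac29V^2$ and $U'=-\frac23VV'$. These equations imply $VV'=0$ and $V'^2=-\frac49V^3$, so no such point exists.

Thus $w$ is entire. Every nonconstant solution of the Riccati equation has a pole, so $w$ is a constant and $w^2=4e$.

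The relations $\Phi=wR$ and $G=w\Psi$ now give $2U\tilde V=(V'+w\tilde V/3)^2$. Near a pole of $V$ write $\tilde V=6\delta^2$, where $\delta=t^{-1}+\delta_0+\delta_1t+\dots$. The first equation of (2) becomes
$$
\delta''=\tfrac13w\delta'+\tfrac1{12}w^2\delta+2\delta^3 .
$$
It gives $\delta_0=w/18$, $\delta_1=-11w^2/648$ and $\delta_2=35w^3/11664$. The next order gives the compatibility condition $w\delta_2=0$.

Hence $w=e=0$ and $A=-\frac29V^3$, which means $\lambda_1=\lambda_2=H=0$. Finally, $\delta''=2\delta^3$ gives $V=6\wp(t;g_2,0)$. ∎

*Proof of Theorem 2.* Solutions with $U\equiv0$ satisfy $V'^2+2A(V)=0$ and belong to $W$. Take any other solution outside the exceptional family.

Let $\sum k_i\Sigma_i$ be the divisor of $P$ on $\mathcal L$. By Lemma 4 the solution lies on some $\Sigma_i$, and by Lemma 5 this surface is not invariant. Let $\phi$ be its local equation at the generic point. Then $P$ is a unit times $\phi^{k_i}$, and $D\phi$ is a unit. So $D^{k_i}P$ does not vanish identically on $\Sigma_i$.

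But $D^{k_i}P$ vanishes on the solution. The trajectory therefore lies on a component of the curve $\Sigma_i\cap\{D^{k_i}P=0\}$. Thus $V$ and $V'$ are algebraically dependent, and $V\in W$ by the Briot–Bouquet theorem. Solutions which are not shifts of each other give different components.

To count them, substitute $(V,V',U,U')=(z_1^2,z_2^3,z_3^4,z_4^5)$. This map has degree $120$ and turns weights into degrees. It is unramified at the generic points of our trajectories, because none of $V,V',U,U'$ vanishes identically.

Let $d_i$ be the degree of the preimage of $\Sigma_i$. The preimage of $\mathcal L$ has degree at most $10$, so the Bézout theorem gives $\sum k_id_i\le10\cdot34$. The preimages of the trajectories therefore have total degree at most
$$
\sum(34+k_i)d_i\le35\sum k_id_i\le11900 .
$$
A solution of order $m$ gives $120m$ points on a generic quadric $z_1^2=\text{const}$. Hence $120\sum m\le2\cdot11900$, that is, $\sum m\le198$. ∎

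### 3.4 Consequences for the Algorithm

**Corollary 1.** *In every nonintegrable case, each meromorphic solution $y$ satisfies a polynomial autonomous first order equation of degree $m\le198$ in $y'$. If $C\ne-4/3,\,-16/5$, then $m\le8$, and this bound is attained.*

So the search of [1, 2] over these values of $m$ misses no meromorphic solution. For $C\ne-4/3,\,-16/5$, Theorem 1 gives its result without fixing $C$.

**Corollary 2.** *Let $C=-4/3$ or $C=-16/5$. Fix $\lambda_1,\lambda_2,H,\mu$, excluding the exceptional values in Theorem 2. Then at most $100$ Laurent series with a pole continue to functions meromorphic in $\mathbb C$.*

*Proof.* A solution of order $m$ has $m/2$ poles per period. So the solutions with $U\not\equiv0$ give at most $99$ series. The solution with $U\equiv0$ gives at most one more. ∎

For fixed $H$ and $\mu$, the local solutions of [2, 5, 6] still contain a free coefficient. Corollary 2 shows that they are meromorphic in the plane for only finitely many of its values. Hence the three-parameter elliptic solutions suggested in [2, 6] do not exist.

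## 4 CONCLUSION

In all nonintegrable cases of the generalized Hénon–Heiles system, every meromorphic solution is elliptic or degenerate elliptic, and its order is bounded by an absolute constant. The subequation method is therefore complete for this system, even when the Laurent series contain free coefficients. For $C\ne-4/3,\,-16/5$ all solutions have been listed.

Two questions remain open. For $C=-4/3$ and $C=-16/5$ we have a bound but no list, and we do not expect $198$ to be sharp. Also, our results concern solutions meromorphic in the whole plane. They do not cover single-valued solutions with essential singularities or natural boundaries.

## Appendix

We verify solution (d). By scaling we may take $k=1$. Rule (9) gives
$$
V''=2808Y^4+5616Y^3+396Y^2+396Y-1710-\frac{4338}Y+\frac{1674}{Y^2}-\frac{1944}{Y^3}+\frac{2916}{Y^4},
$$
and
$$
V^2=1296Y^4+2592Y^3+792Y^2+792Y-2543-\frac{4140}Y+\frac{1080}{Y^2}-\frac{1944}{Y^3}+\frac{2916}{Y^4}.
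$$
Therefore
$$
V''-\tfrac{13}6V^2+\tfrac{110}3V-\tfrac{21259}6=\frac{5292}Y-\frac{2646}{Y^2}+\frac{2268}{Y^3}-\frac{3402}{Y^4}=U .
$$
Next,
$$
\frac{U''}{378}=-\frac{176}Y+\frac{88}{Y^2}-\frac{4116}{Y^3}+\frac{1764}{Y^4}-\frac{1620}{Y^5}+\frac{1620}{Y^6}.
$$
After division by $378Y'$, both sides of (3) equal
$$
\frac{176}{Y^2}-\frac{176}{Y^3}+\frac{12348}{Y^4}-\frac{7056}{Y^5}+\frac{8100}{Y^6}-\frac{9720}{Y^7}.
$$

The quartic in (d) has real coefficients, and its invariant $12c_4c_0-3c_3c_1+c_2^2=-1823$ is negative. So its discriminant is nonzero, and $Y$ is elliptic. The four poles of $V$ in a period of $Y$ have different Laurent series. Hence $V$ has no further periods, and its order is eight.
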